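\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\codim}{codim}
\newcommand{\spn}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Symmetric exchange in branch-width three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35, 13F65}

\begin{abstract}
White's symmetric exchange conjecture for pairs of bases holds for all
$K$-representable matroids of branch-width at most three if and only if
the field $K$ has characteristic different from two. The same is true of
the common basis conjecture for two bases, studied by Seymour, White and
Laso\'n.
\end{abstract}

\maketitle

\section*{Introduction}
This paper determines the fields over which two basis exchange
conjectures hold in branch-width three. The first is White's conjecture
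that two pairs of bases with the same multiset union are connected by
symmetric exchanges. The second is the common basis conjecture for two
bases. Both were recently disproved by binary matroids
\cite{Larson, Ercan}, which leaves open what happens in other
characteristics. Branch-width three is the first case to consider, since
in characteristic two both conjectures already fail there.
Theorem \ref{main} states that either conjecture holds for all
$K$-representable matroids of branch-width at most three exactly when
$\chara K\neq2$. We do not settle these questions for larger
branch-width.

\section{Vector configurations of branch-width three}
Fix a field $K$. A {\em configuration} is a finite family $E$ of vectors
spanning a $K$-vector space $V$. Repeated vectors count as different
elements. For $X\subset E$ we write $\spn X$ for its span and $r(X)$ for
its rank, and we abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$
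and $X-e$. The contraction $E/X$ is the image of $E\setminus X$ in
$V/\spn X$.

Consider a tree whose vertices have degree one or three and whose leaves
are the elements of $E$. Each edge divides $E$ into two sets, which are
said to be {\em displayed}. The matroid of $E$ has {\em branch-width at
most three} if $|E|\leq1$, or if the tree can be chosen so that
\[
\dim\bigl(\spn X\cap\spn{E\setminus X}\bigr)\leq2
\]
for every displayed set $X$. For brevity we then call $E$ {\em narrow}.
Narrowness is preserved by minors, by duality and by adding parallel
elements; see \cite[Section 14.2]{Oxley}.

\begin{Lemma}\label{structure}
Let $E$ be narrow, $b\in E$, and $F\subset E-b$. Suppose that $|F|\geq3$
and that any three elements of $F$ are independent. Then there is a
proper subspace $H$ containing $b$ such that $P=F\setminus H$ has at
most four elements and one of the following holds.
\begin{enumerate}
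\item[(a)] $|P|\leq2\codim H$.
\item[(b)] $H$ is a hyperplane spanned by elements of $E$, the set $P$
has rank three, and $E\setminus H\subset\spn P$. Moreover, adding
finitely many vectors of $L=\spn P\cap H$ to $E\cap H$ always gives a
narrow configuration.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a minimal displayed set $X\subset E-b$ with $|X\cap F|\geq3$. It
is the union of two smaller displayed sets, so $|X\cap F|\leq4$. Put
$H=\spn{E\setminus X}$. Then $P\subset X\cap F$ and
\[
\codim H=r(X)-\dim(\spn X\cap H)\geq r(X)-2\geq1.
\]
If (a) fails, then $\codim H=1$ and $|P|\geq3$. Hence $r(X)=3$ and
$\spn X=\spn P$.

Replace the branch of the tree that carries $X$ by any branch carrying
$X\cap H$ and the added vectors, or remove it if there are no such
elements. Every edge of the new tree displays either a family in the
two-dimensional space $L$, or an old displayed set
$Y\subset E\setminus X$. In the second case the span of the complement
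of $Y$ has not grown. Thus the new configuration is narrow.
\end{proof}

A {\em splitting} of a family in $V$ is an ordered partition of it into
two bases of $V$. A family is {\em sparse} if $|Z|\leq2r(Z)$ for each of
its subsets $Z$. By Edmonds' theorem \cite{Edmonds}, a family of
$2\dim V$ vectors splits if and only if it is sparse. A nonempty subset
$T$ of a sparse family is {\em tight} if $|T|=2r(T)$. A tight set
contains every element of the family that lies in its span, and a union
of tight sets is tight by submodularity. We record three immediate
consequences of Edmonds' theorem and of counting.
\begin{enumerate}
\item[(S1)] If $E$ splits and $T$ is tight, the splittings of $E$ are
the unions of a splitting of $T$ in $\spn T$ with a splitting of $E/T$.
\item[(S2)] Let $F$ be sparse with $|F|=2\dim V-1$, and let
$0\neq z\in V$. Then $F+z$ splits if and only if $z$ lies in the span of
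no tight subset of $F$.
\item[(S3)] If $E$ splits and $H$ is a subspace, then
$|E\setminus H|\geq2\codim H$. In case of equality, $E\cap H$ splits in
$H$ and $E\setminus H$ splits in $V/H$.
\end{enumerate}

\section{Background on basis exchange}
A {\em symmetric exchange} replaces a pair of bases $(A,B)$ by a pair of
bases $(A-x+y,\,B-y+x)$. Every $x\in A\setminus B$ takes part in such an
exchange \cite{Brualdi}. A matroid has the {\em pair exchange property}
if any two ordered pairs of bases with the same multiset union are
connected by symmetric exchanges. White \cite{White} conjectured this
for all matroids, together with its analogue for longer sequences.

Let $G(E)$ be the graph on the splittings of $E$ whose edges are the
symmetric exchanges. Contracting $A\cap B$ and deleting the elements
outside $A\cup B$ reduces the pair exchange property of a configuration
to the connectedness of $G(E)$ for those of its minors $E$ which split.

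Now let a matroid of rank $r$ have ground set $E=F+a+b$ of size $2r+1$,
and suppose that both $F+a$ and $F+b$ split. A {\em solution} of
$(F;a,b)$ is a partition $(I,D)$ of $F$ such that $D$, $I+a$ and $I+b$
are bases. The matroid has the {\em common basis property} if every such
triple has a solution. Laso\'n \cite[Section 2]{Lason} conjectured that
this always holds, and reports that Seymour and White studied the
question in the 1980s.

The pair exchange property is known for graphic \cite{FRS}, regular
\cite{BMS} and split matroids \cite{BS}; see \cite{McGuinness} for frame
matroids. Larson \cite{Larson} found a binary counterexample of rank
nine. Ercan \cite{Ercan} proved the property in rank at most eight, for
spikes, and for binary matroids with no $P_9$ or $P_9^*$ minor. He also
showed that it is not preserved by $3$-sums, and that the common basis
property holds up to rank three but fails for binary matroids of every
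larger rank. For matroids representable in characteristic zero, Oki and
Schwarcz \cite{OS} proved that $(A,B)$ is always connected to $(B,A)$.
None of these results covers all nonbinary representable matroids of
branch-width three.

A {\em triangle} is a circuit with three elements. The next lemma is the
dual of the reduction at a vertex of degree three used in
\cite{FRS, BMS}.

\begin{Lemma}\label{triangle}
Let $\{x,y,z\}$ be a triangle of $E$. In a splitting, call an element of
the triangle {\em alone} if the other two lie in the other basis.
\begin{enumerate}
\item[(a)] Every splitting is adjacent to one in which a different
element is alone.
\item[(b)] The splittings with $z$ alone are obtained from those of
$(E/z)-y$ by adding $y$ to the basis containing $x$, and $z$ to the
other basis.
\item[(c)] If $G((E/z)-y)$ is connected, these splittings lie in one
component of $G(E)$.
\end{enumerate}
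In particular, if the hypothesis of {\rm(c)} holds for each labelling of
the triangle for which $(E/z)-y$ splits, then $G(E)$ is connected.
\end{Lemma}

\begin{proof}
Any two of $x,y,z$ have the same span, and in a basis containing $z$ one
can replace $z$ by $x$ or by $y$. This gives (a) and (b).

For (c), an exchange not involving $x$ lifts directly. An exchange of
$x$ with $w$ corresponds to two splittings
\[
(A_0+x+y,\ B_0+w+z),\qquad (A_0+w+z,\ B_0+x+y).
\]
One of $A_0+w+x$ and $A_0+w+y$ is a basis. With its complement it forms
a splitting adjacent to both.

Finally, by (a), in each component at least two of the three elements
occur alone. Any two components therefore have such an element in
common.
\end{proof}

The following configurations show what goes wrong in characteristic two.

\begin{Example}\label{binary}
Let $\chara K=2$.

(a) Let $e_i,x_i,y_i$, for $i\in\mathbb Z/3$, be a basis of $K^9$, and
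put $z_i=x_i+y_i+e_i$. Larson's matroid is the union of the three blocks
\[
X_i=\{x_i,\ x_i+e_{i+1},\ y_i,\ y_i+e_{i+1},\ z_i,\ z_i+e_{i+1}\}.
\]
It does not have the pair exchange property \cite[Theorem 1.5]{Larson}.
It is narrow: display each block, its three consecutive pairs, and its
first four elements. Indeed, $\spn{X_i}$ meets the span of the other
blocks inside $\spn{e_i,e_{i+1}}$, and the first four elements of a
block form both a circuit and a cocircuit.

(b) Let $F=X_1+e_1$, $a=e_1$ and $b=e_2$; compare
\cite[Theorem 14.1]{Ercan}. The configuration $F+a+b$ is narrow of rank
four. The bases $\{x_1,x_1+e_2,y_1,a\}$ and $\{x_1,y_1,z_1,b\}$ give
splittings of $F+a$ and $F+b$. In a solution $(I,D)$, the set $I$ must
contain one element from each pair of $X_1$, because $e_1,e_2\notin\spn
I$. One of $I$ and $X_1\setminus I$ then has sum $e_1$, so $I+a$ or $D$
is dependent. Hence there is no solution.
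\end{Example}

\section{Classification of the fields}
We first study the situation of Lemma \ref{structure}(b). Let $H$ be a
hyperplane of $V$, and let $P=\{p_1,\ldots,p_m\}$, with $m\in\{3,4\}$,
be a family of rank three outside $H$, any three elements of which are
independent. Scale the $p_i$ so that a fixed linear form with kernel $H$
takes the value $1$ on each of them. The differences $u_{ij}=p_i-p_j$
lie in $L=\spn P\cap H$, and $u_{ij},u_{ik}$ is a basis of $L$ for
distinct $i,j,k$.

We shall replace $P$ by some of these differences, as one splits off
edges at a vertex of a graph \cite{FRS, Blasiak}. A {\em substitute} for
$P$ is one of the three families
\[
\begin{array}{llll}
\{u_{12}\},&\{u_{13}\},&\{u_{23}\}&\text{if } m=3,\\[2pt]
\{u_{12},u_{34}\},&\{u_{13},u_{24}\},&\{u_{14},u_{23}\}&\text{if } m=4.
\end{array}
\]
Vectors from different substitutes are never parallel.

Let $Y$ be a family in $H$. For $A'\subset Y$ and $S\subset P$ with
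$1\leq|S|\leq3$,
\begin{equation}\label{lift}
\parbox{0.85\textwidth}{$A'\cup S$ is a basis of $V$ if and only if
$A'$, together with a basis of $\spn S\cap H$, is a basis of $H$.}
\end{equation}
The {\em trace} of a splitting $(A,B)$ is $(A\cap Y,B\cap Y)$. If $U$ is
a substitute, then every splitting of $Y\cup U$ in $H$ {\em lifts} by
\eqref{lift} to a splitting of $Y\cup P$ with the same trace. A basis
meeting $U$ in $\{u_{ij}\}$ receives $p_i$ and $p_j$. A basis containing
two elements of $U$ receives any three elements of $P$. The other basis
receives the rest of $P$.

Let $m=4$. A splitting $(A,B)$ of $Y\cup P$ is {\em balanced} if
$|A\cap P|=2$; otherwise $|A\cap P|$ is $1$ or $3$. The trace $(A',B')$
of a balanced splitting determines two one-dimensional spaces
\[
\alpha=\spn{A'}\cap L,\qquad \beta=\spn{B'}\cap L.
\]
Call $y\in B'$ a {\em pivot} if $y\notin\spn{A'}$ and
$\beta\not\subset\spn{B'-y}$. The characteristic enters our argument
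only through part (a) of the next lemma.

\begin{Lemma}\label{quad}
Let $\chara K\neq2$ and $m=4$, and suppose that $Y\cup P$ splits.
\begin{enumerate}
\item[(a)] Some substitute is a basis of $L$.
\item[(b)] $Y\cup P$ has a balanced splitting.
\item[(c)] If $u,v$ is any basis of $L$, then $Y+u+v$ splits in $H$
unless $u$ or $v$ lies in the span of a tight subset of $Y$.
\item[(d)] A balanced splitting $(A,B)$ with $\alpha\neq\beta$ has a
pivot. Exchanging a pivot with either element of $A\cap P$ gives an
unbalanced splitting.
\item[(e)] If a balanced splitting has $\alpha=\beta$, then at least
four balanced splittings have its trace.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $e=p_2-p_1$ and $f=p_3-p_1$. If the first two substitutes are
dependent, then $p_4-p_1=e+f$. Up to signs the third substitute is then
$\{e+f,e-f\}$, which is independent since $2\neq0$.

(b) Let $\{u,v\}$ be a substitute as in (a). An unbalanced splitting
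gives a splitting of $Y+u+v$ with $u$ and $v$ in the same basis. A
symmetric exchange of $u$ separates them, and the result lifts to a
balanced splitting.

(c) Suppose that $Z\subset Y+u+v$ satisfies $|Z|>2r(Z)$, and put
$Z_0=Z\cap Y$. If $u,v\in Z$, then $Z_0\cup P$ has $|Z|+2$ elements and
rank $r(Z)+1$, contradicting the sparsity of $Y\cup P$. Since $Y$ is
sparse, we may therefore assume $Z=Z_0+u$. Then
$2r(Z)\leq|Z_0|\leq2r(Z_0)$, so $Z_0$ is tight and $u\in\spn{Z_0}$.

(d) Expand a generator of $\beta$ in terms of $B'$. It is not in
$\spn{A'}$, so some $y$ with nonzero coefficient is not in $\spn{A'}$.
This $y$ is a pivot. For any pivot $y$, the set $A'+y$ is a basis of $H$
and $\spn{B'-y}\oplus L=H$. Now apply \eqref{lift}.

(e) At least two substitutes have no vector in $\alpha$, and each of
them gives two balanced splittings with this trace.
\end{proof}

\begin{Lemma}\label{common}
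Let $\chara K\neq2$, and let $E=F+a+b$ be a narrow configuration such
that $F+a$ and $F+b$ split. Then $(F;a,b)$ has a solution.
\end{Lemma}

\begin{proof}
We use induction on $r=\dim V$. For $r=1$ take $I=\emptyset$. Let
$r\geq2$.

\smallskip
{\em Step 1: tight sets and triangles.}
If $T\subset F$ is tight, solve the problem in $E/T$ and add a splitting
of $T$, using (S1). Suppose that $F$ contains a triangle. By Lemma
\ref{triangle}(a), some element $z$ of it is alone both in a splitting
of $F+a$ and in a splitting of $F+b$. Solve the problem in $(E/z)-y$,
where $y$ is another element of the triangle, and apply Lemma
\ref{triangle}(b). We may thus assume that $F$ has no tight subset and
that any three of its elements are independent.

\smallskip
{\em Step 2: a proper subspace $H$ containing $b$ such that
$P=F\setminus H$ satisfies $|P|\leq2\codim H$ and $|P|\leq4$.}
By (S3), $P$ splits in $V/H$ and $(F\cap H)+b$ splits in $H$. There is a
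splitting $(P_1,P_2)$ of $P$ in $V/H$ with $a\notin\spn{P_1}$. If
$|P|=2$, this holds because the two elements are not parallel in $V$. If
$|P|=4$, symmetric exchange allows us to number $P$ so that each of
$\{p_1,p_2\}$, $\{p_1,p_3\}$, $\{p_3,p_4\}$ can serve as $P_1$. The
spans of these three sets in $V$ have zero intersection.

Let $a'\neq0$ be the projection of $a$ to $H$ along $\spn{P_1}$. The
configuration $(F\cap H)+a'+b$ represents a minor of $E$, and
$(F\cap H)+a'$ splits by (S2). Induction gives a solution $(I',D')$, and
$(I'\cup P_1,D'\cup P_2)$ solves the original problem. We may thus
assume that there is no such subspace.

\smallskip
{\em Step 3: $a$ is parallel to some $e\in F$.}
Put $N=F+b$, and represent its dual $N^*$ on the same ground set. Let
$F^*=N^*-e$, and let $b'$ be a new copy of $b$ in $N^*$. The
configuration $F^*+e+b'$ is narrow of rank $r$, and $F^*+e$ splits. So
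does $F^*+b'$. Otherwise (S2) would give a tight subset of $F^*$
containing $b$. Its complement would be tight in $N$, by the formula for
the dual rank, and contained in $F$.

The element $e$ is parallel in $N^*$ to no $f\in F^*$. Otherwise
$\{e,f\}$ would be a cocircuit of $N$. The set $N-e-f$ would then be
tight, hence contain $b$, and its span would be a subspace as in Step 2.

If $(I^*,D^*)$ solves $(F^*;e,b')$, then $b\in D^*$. Taking complements
shows that $I^*+e$, $D^*$ and $D^*-b+e$ are bases of $N$. Hence
$(D^*-b,\,I^*+e)$ solves $(F;a,b)$. We pass to $(F^*;e,b')$ and apply
Steps 1 and 2 to it. Thus we may assume, in addition to the conclusions
of those steps, that $a$ is parallel to no element of $F$.

\smallskip
Lemma \ref{structure} now supplies $H$, $P$ and $L$ as in its part (b).
Put $Y=F\cap H$ and $m=|P|$. The configurations in $H$ to which we apply
induction below are narrow by the same lemma. For $z\in H$, say that a
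substitute $U$ {\em suits} $z$ if $(Y\cup U)+z$ splits in $H$.

Suppose that $m=3$ and $z\in\{a,b\}\cap H$. In a splitting of $F+z$, one
basis contains two elements of $P$. Its remaining elements span a
hyperplane of $H$ that does not contain $L$, and so contains at most one
of $u_{12},u_{13},u_{23}$. Consequently
\begin{equation}\label{twoofthree}
\text{if $m=3$, at least two substitutes suit $z$.}
\end{equation}

\smallskip
{\em Step 4: $a\in H$.}
It suffices to find a substitute that suits both $a$ and $b$, since the
solution given by induction then lifts. For $m=3$ use
\eqref{twoofthree}.

Let $m=4$, and number $P$ so that $u_{12},u_{34}$ is a basis of $L$.
Suppose that this substitute does not suit, say, $b$. By Lemma
\ref{quad}(c) we may assume that $u_{12}\in\spn T$ for a tight set
$T\subset Y+b$. Necessarily $b\in T$. In a balanced splitting of $F+b$
both bases contain a basis of $\spn T$, so
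$\alpha=\beta=\spn{u_{12}}$. Hence both other substitutes suit $b$.

Now take a balanced splitting $(A,B)$ of $F+a$. As
$|T-b|=2r(T)-1$, one of its bases, say $A$, contains a basis of
$\spn T$. Thus for this splitting $\alpha=\spn{u_{12}}$. One of
$u_{13},u_{14}$ is not in $\beta$, say $u_{14}$. Since
$u_{23}\notin\alpha$, the substitute $\{u_{14},u_{23}\}$ suits $a$ as
well.

\smallskip
{\em Step 5: $a\notin H$.}
Here $a\in\spn P$, and we scale $a$ in the same way as the $p_i$. For
$I'\subset H$ we then have $a\in\spn{I'+p_k}$ if and only if
$a-p_k\in\spn{I'}$. Moreover,
\begin{equation}\label{noline}
\text{if $U$ suits $b$, no tight $T\subset Y\cup U$ has
$L\subset\spn T$.}
\end{equation}
Indeed, such a $T$ would contain $U$, and $(T\setminus U)\cup P$ would
be a tight subset of $F$.

Let $m=3$. By Step 3 we can number $P$ so that $a$ lies in neither
$\spn{p_1,p_3}$ nor $\spn{p_2,p_3}$. By \eqref{twoofthree} we may also
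assume that $\{u_{13}\}$ suits $b$. Every tight subset of $Y+u_{13}$
contains $u_{13}$, so by \eqref{noline} its span does not contain
$u_{12}$. By (S2) and induction, $(Y+u_{13};u_{12},b)$ has a solution
$(I',D')$.

If $u_{13}\in I'$, put $I=(I'-u_{13})\cup\{p_1,p_3\}$. Since
$u_{12}\notin\spn I$, we have $\spn I\cap\spn P=\spn{p_1,p_3}$. Hence
$a\notin\spn I$, and $(I,D'+p_2)$ is a solution.

If $u_{13}\in D'$, consider the three partitions
\[
\bigl(I'+p_k,\ (D'-u_{13})\cup(P-p_k)\bigr),\qquad k=1,2,3.
\]
The first set together with $b$ is always a basis. The second set fails
to be a basis for at most one $k$, because
$L\not\subset\spn{D'-u_{13}}$. Also $a\in\spn{I'+p_k}$ for at most one
$k$. For suppose that $a-p_i$ and $a-p_j$, with $i\neq j$, both lie in
the one-dimensional space $\spn{I'}\cap L$. Then $u_{ij}\in\spn{I'}$ and
$a\in\spn{p_i,p_j}$. The latter forces $\{i,j\}=\{1,2\}$, contrary to
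$u_{12}\notin\spn{I'}$. Thus some $k$ gives a solution.

Let $m=4$. By Lemma \ref{quad}(b), some substitute $U=\{u,v\}$ suits
$b$. Applying \eqref{noline} to the union of the tight subsets of
$Y\cup U$, and then (S2), we find $a'\in L$ which $U$ also suits. Let
$(I',D')$ solve $(Y\cup U;a',b)$. Since $I'$ is independent and
$L\not\subset\spn{I'}$, it contains at most one of $u,v$.

Suppose first that there is a partition $(I_1,D_1)$ of $Y$ such that
\begin{equation}\label{finish}
\text{$I_1+b$ is a basis of $H$},\qquad L\not\subset\spn{I_1},\qquad
\spn{D_1}\oplus L=H.
\end{equation}
Some $a-p_k$ lies outside $\spn{I_1}$, since the differences of these
four vectors span $L$. Then $(I_1+p_k,\,D_1\cup(P-p_k))$ is a solution.

If $u,v\in D'$, then $(I',D'\setminus U)$ satisfies \eqref{finish}.
Otherwise we may assume $u\in I'$ and $v\in D'$. Put $I_0=I'-u$ and
$B'=D'-v$. Then $\spn{I_0}\cap L=0$, and $(I_0+b,B')$ is the trace of a
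balanced splitting of $F+b$. If $\alpha\neq\beta$, take a pivot $y$; the
partition $(I_0+y,B'-y)$ satisfies \eqref{finish}. If $\alpha=\beta$,
Lemma \ref{quad}(e) gives four two-element sets $S\subset P$ for which
$(I_0\cup S)+b$ and $B'\cup(P\setminus S)$ are bases. Two of these sets
share an element. Since $a$ is parallel to no $p_i$, one of them has
$a\notin\spn S$. For this set $a\notin\spn{I_0\cup S}$, because
$\spn{I_0}\cap\spn P=0$. This gives a solution and completes the
induction.
\end{proof}

\begin{Theorem}\label{main}
For a field $K$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\chara K\neq2$;
\item[(ii)] every $K$-representable matroid of branch-width at most
three has the pair exchange property;
\item[(iii)] every $K$-representable matroid of branch-width at most
three, with rank $r$ and $2r+1$ elements, has the common basis property.
\end{enumerate}
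\end{Theorem}

\begin{proof}
By Example \ref{binary}, each of (ii) and (iii) implies (i). By Lemma
\ref{common}, (i) implies (iii). It remains to show that $G(E)$ is
connected when $\chara K\neq2$ and $E$ is a narrow configuration that
splits.

We use induction on the rank, the cases of rank at most one being clear.
By (S1) and Lemma \ref{triangle}, we may assume that $E$ has no proper
tight subset and no triangle. Then any three elements are independent.
Apply Lemma \ref{structure} with any $b\in E$ and $F=E-b$. In case (a),
the set $E\cap H$ would be a proper tight subset by (S3). So case (b)
holds, and $P=E\setminus H$ is a cocircuit. If $|P|=3$, then $P$ is a
triangle of the dual configuration, which is narrow and has the same
graph, and Lemma \ref{triangle} applies. Hence let $|P|=4$, and put
$Y=E\cap H$.

\smallskip
{\em Claim 1: splittings with the same trace lie in one component.}
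Unbalanced splittings with the same trace are pairwise adjacent. For a
balanced trace with $\alpha\neq\beta$, fix a pivot $y$. By Lemma
\ref{quad}(d), every splitting with this trace is adjacent to an
unbalanced splitting with trace $(A'+y,B'-y)$. If $\alpha=\beta$, there
are at least four splittings with this trace. Two of them are adjacent
unless their sets $A\cap P$ are complementary, so they form a connected
graph.

\smallskip
{\em Claim 2: for each substitute $U$, all splittings of $E$ whose trace
is the trace of a splitting of $Y\cup U$ lie in one component.}
If $Y\cup U$ splits, its graph is connected by induction. By Claim 1 it
suffices to follow one exchange. An exchange within $U$ preserves the
trace, and an exchange within $Y$ lifts to the same exchange in $E$. An
exchange of $u_{ij}$ with $y\in Y$ joins a splitting that separates the
two elements of $U$ to one that does not. In the lift of the former,
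exchanging $p_j$ with $y$ produces a lift of the latter.

\smallskip
By Lemma \ref{quad}(a), one substitute is a basis of $L$. Claim 2 for
this substitute shows that all unbalanced splittings lie in one
component. To finish, we show that every component contains an
unbalanced splitting.

Suppose that a component $C$ contains none. By Lemma \ref{quad}(d), no
member of $C$ has a pivot, and so each has $\alpha=\beta$. This subspace
is constant on $C$. Indeed, an exchange in $C$ that changes the trace
exchanges some $x\in A'$ with some $y\in B'$. As $y$ is not a pivot,
either $y\in\spn{A'}$, in which case $\alpha$ is unchanged, or
$\beta\subset\spn{B'-y}$, in which case $\beta$ is unchanged.

Let $w$ span this common subspace, and choose a substitute $\{u,v\}$
with no vector in $\spn w$. The trace of any member of $C$ is the trace
of a splitting of $Y+u+v$. The family $Y+v+w$ also splits, by Lemma
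\ref{quad}(c), because $Y$ has no tight subset. Since $Y+u+v+w$ is
narrow, Lemma \ref{common} gives a solution $(I,D)$ of $(Y+v;u,w)$. By
Claim 2, the splitting $(I+u,D)$ lifts to a member of $C$. That member
is balanced, so $v\in D$ and its trace is $(I,D-v)$. It follows that
$w\in\spn I$, although $I+w$ is a basis. This contradiction completes
the proof.
\end{proof}

For the matroids in (ii) with $\chara K\neq2$, the theorem shows that
the quadrics in the toric ideal of the bases are spanned by symmetric
exchange binomials. White's conjecture for longer sequences of bases is
therefore equivalent, for these matroids, to the generation of that
ideal by quadrics, which we have not addressed.

Whether Theorem \ref{main} remains true without the bound on the
branch-width is an open question.

\end{document}
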